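# The stratified Lê–Greuel formulae from one identity on the polar curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zach expressed the Milnor numbers of the strata of a map germ on a singular space through Koszul and Eagon–Northcott complexes on Nash modifications. We give a short proof. Restricting a pencil of 1-forms to a polar curve gives one identity, and the formulae follow by summing it. The first two formulae of Zach's theorem and its non-negativity statement are proved as stated. The third formula is false as printed. We give counterexamples and prove two corrected versions, neither of which needs the depth hypothesis.

## 1. Statements

### 1.1 The indices

Let $Y$ be a reduced analytic set of pure dimension $d$ near $0\in\mathbb C^n$. Let $\nu:\tilde Y\to Y$ be its Nash modification and $T$ the Nash bundle. For holomorphic functions $g=(g_1,\dots,g_r)$ and 1-forms $\omega=(\omega_1,\dots,\omega_m)$, put
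$$\mathcal C(g;\omega)=\mathcal Kosz(\nu^*g)\otimes\mathcal ENC(\nu^*\omega).$$
The Eagon–Northcott complex ends with $\bigwedge^mT\to\mathcal O$, where $\mathcal O$ is in degree $0$. The image of this map is the ideal $J(\omega)$ of maximal minors. Reordering $g$ or $\omega$ gives an isomorphic complex.

The first factor is exact where $g\neq0$, and the second where the forms are independent on $T$. So the cohomology of $R\nu_*\mathcal C(g;\omega)$ is supported on the analytic set
$$\Sigma(g;\omega)=\nu\{z\in\tilde Y:\ g(\nu z)=0,\ \omega_1,\dots,\omega_m\text{ are dependent on }T_z\}.$$
If $x$ is not an accumulation point of this set, define
$$I_x(g;\omega)=\sum_q(-1)^q\dim_{\mathbb C}\big(R^q\nu_*\mathcal C(g;\omega)\big)_x .$$

Now let $(X,0)\subset(\mathbb C^n,0)$ be a reduced germ with a complex analytic Whitney stratification $\{V^\alpha\}$. Write $d(\alpha)=\dim V^\alpha$, let $\mathcal L_\alpha$ be the complex link of $V^\alpha$, and put $\chi(X,V^\alpha)=1-\chi(\mathcal L_\alpha)$. Every holomorphic Euler characteristic in Zach's theorem has the form
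$$\lambda_\alpha(g\mid h)=I_0(g;\,dg_1,\dots,dg_r,dh),\qquad\text{computed on }Y=\overline{V^\alpha}.$$

### 1.2 The Milnor numbers

Let $G=(G_1,\dots,G_r)$ be a tuple of germs vanishing at $0$. It has an *isolated singularity* if, for every $\beta$, the map $G|V^\beta$ is a submersion at all points $x\ne0$ of $V^\beta\cap G^{-1}(0)$ near $0$. This is the sense in which [Z, Definition 2.7] is used there. The Milnor fibre $M_G$ is the fibre of $G|X$, in a small ball, over a small stratified regular value.

For a curve germ $\Gamma$ and a function or 1-form $\varphi$, put $\operatorname{ord}_\Gamma\varphi=\sum_\gamma\operatorname{ord}_0\gamma^*\varphi$, where $\gamma$ runs over the normalizations of the branches.

Suppose that $G$ and $(G,h)$ have isolated singularities, and let $\ell$ be a general linear form. The *polar curve* $\Gamma_\alpha$ is the closure of the set where $dh$ and $d\ell$ are dependent on the manifold $V^\alpha\cap G^{-1}(0)\setminus\{0\}$. Put
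$$\kappa_\alpha(G,h,\ell)=\operatorname{ord}_{\Gamma_\alpha}h-\operatorname{ord}_{\Gamma_\alpha}\ell .$$

By transversality, $X\cap G^{-1}(0)$ inherits the stratification and the complex links of $X$ away from $0$. On this space, Lê's attaching construction and Tibăr's bouquet theorem give the following; see [T1], and [MT, §3] for the count. Here $S^j$ is the $j$-fold suspension.

* **(T1)** Up to homotopy, $M_{G,h}$ is obtained from $M_{G,h,\ell}$ by attaching, for each $\alpha$, $\operatorname{ord}_{\Gamma_\alpha}h$ cones over $S^{d(\alpha)-r-1}\mathcal L_\alpha$.
* **(T2)** Up to homotopy, $M_{G,h}$ is the wedge of $M_{G,\ell}$ with, for each $\alpha$, $\kappa_\alpha(G,h,\ell)$ copies of $S^{d(\alpha)-r}\mathcal L_\alpha$.

On one-dimensional components, both statements just count points.

Let $f=(f_1,\dots,f_k)$ have an isolated singularity. Choose linear coordinates on $\mathbb C^k$, and then linear forms $\ell_1,\dots,\ell_k$ on $\mathbb C^n$ in this order. *General* means that each choice avoids a null set depending on the earlier choices. To match the notation of [Z], put
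$$l_j=\ell_{k+1-j},\qquad F_j=(f_1,\dots,f_{j-1},l_{j+1},\dots,l_k).$$

Applying (T2) to $(F_j,f_j,l_j)$ for $j=k,\dots,1$ replaces the $f_j$ by the $l_j$, one at a time. It presents $M_f$ as the wedge of $M_{l_1,\dots,l_k}$ with $\mu(\alpha;f)$ copies of $S^{d(\alpha)-k+1}\mathcal L_\alpha$ for each $\alpha$, where
$$\mu(\alpha;f)=\sum_{j=1}^k\kappa_\alpha(F_j,f_j,l_j).\tag{0}$$
Lemmas 3 and 5 below verify the hypotheses at each step.

This is the construction that defines the numbers $\mu(\alpha;f)$ in [Z, §2.3]. They do not depend on the general choices. Indeed, taking Euler characteristics of the wedge decompositions for the spaces $\overline{V^\alpha}$ gives a triangular system for them, with diagonal entries $\pm1$.

### 1.3 The results

**Theorem A.** *Let $f:(\mathbb C^n,0)\to(\mathbb C^k,0)$ have an isolated singularity on $X$. For general coordinates and linear forms, and for every $\alpha$,*
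$$\mu(\alpha;f)=\sum_{j=1}^k\big[\lambda_\alpha(F_j\mid f_j)-\lambda_\alpha(F_j\mid l_j)\big],\tag{1}$$
$$\mu(\alpha;f)=\sum_{j=1}^k\big[\lambda_\alpha(F_j,f_j\mid l_j)-\lambda_\alpha(F_j,l_j\mid f_j)\big],\tag{2}$$
$$\mu(\alpha;f)=\sum_{j=1}^k(-1)^{k-j}\big[\lambda_\alpha(f_1,\dots,f_{j-1}\mid f_j)-\lambda_\alpha(\ell_1,\dots,\ell_{j-1}\mid \ell_j)\big].\tag{3}$$
*Moreover,*
$$1-\chi(M_f)=\sum_{j=1}^k\sum_\alpha(-1)^{d(\alpha)-j+1}\lambda_\alpha(f_1,\dots,f_{j-1}\mid f_j)\,\chi(X,V^\alpha).\tag{4}$$
*All the indices in these formulae are defined and non-negative.*

Formulae (1) and (2) are the first two formulae of [Z, Theorem 4.1]. Its third formula assumes that the closure of each stratum has rectified homological depth equal to its dimension, and reads
$$\sum_\alpha\mu(\alpha;f)\,\chi(X,V^\alpha)=\sum_{j=1}^k(-1)^{j-1}\sum_\alpha\lambda_\alpha(f_1,\dots,f_{j-1}\mid f_j)\,\chi(X,V^\alpha).\tag{$*$}$$
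Section 7 shows that $(*)$ is false and that changing signs does not repair it. Formula (3) computes its left side, one stratum at a time. Formula (4) evaluates its right side once the signs are corrected.

We also reprove Zach's main technical result [Z, Theorem 3.3]. It is not needed for (1)–(4). Its hypothesis in [Z] implies the one below, by Whitney's condition (a).

**Theorem B.** *Let $Y,g,\omega$ be as in §1.1, with $Y$ Whitney stratified, $g(0)=0$ and $\Sigma(g;\omega)\subset\{0\}$. Then $I_0(g;\omega)\ge0$. For every sufficiently small Milnor ball $B$ there is a set $\Omega$ of regular values of $g|Y\cap B$, open and dense in a small ball about $0\in\mathbb C^r$, with the following property. For $v\in\Omega$, the number $I_0(g;\omega)$ is the obstruction to extending $\nu^*\omega$ as an $m$-frame from the boundary of $\tilde M_v=\nu^{-1}(Y\cap B\cap g^{-1}(v))$ to its interior.*

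### 1.4 Previous work and what is new

For $X=\mathbb C^n$, formula (3) is the formula of Lê [L] and Greuel [G]. For $k=1$, Massey [M] proved that $\kappa_\alpha$ counts the Morse points of a Morsification on $V^\alpha$. Shorter proofs are due to Maxim–Tibăr [MT] and Tibăr [T2]. Zach [Z0] expressed that Morse number on the Nash modification. Formulae of type (4), stated with numbers of Morse points, appear in [DG] and [LNS].

For general $k$, the only earlier proof of (1) and (2) that I know is Zach's. It has four stages:

1. It compares two homology decompositions to reprove Massey's theorem.
2. It constructs homotopy equivalences between Eagon–Northcott complexes.
3. It proves Theorem B by obstruction theory, a Morsification lemma and the conservation theorem of [GG].
4. It deforms $f_j$ and identifies a residual index at the origin by a homotopy of frames.

The present proof of (1) and (2) replaces all four stages by Proposition 4 and three short standard lemmas, which are proved here. The residual index never has to be identified, because it cancels between the two ends of a pencil. The new points are this argument, the telescoping that gives (3), and the correction of $(*)$.

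Two ideas are borrowed. Following the critical points of $h-t\ell$ along the polar curve is the method of [T2]. Using $\operatorname{ord}d\varphi=\operatorname{ord}\varphi-1$ on polar branches goes back to Teissier [Te]. The proof of Theorem B is a shortened form of Zach's perturbation argument.

## 2. Two properties of the index

The first lemma is the case of the conservation law of [GG] that we need. We prove it by the usual argument with free resolutions.

**Lemma 1.** *Let $g_t,\omega_t$ depend holomorphically on $t$ in an open set $P\subset\mathbb C^N$. Let $B$ be a small closed ball about $0$ with $\Sigma(g_{t_0};\omega_{t_0})\cap B\subset\{0\}$. Then, for $s$ near $t_0$, the set $\Sigma(g_s;\omega_s)\cap B$ is finite and*
$$I_0(g_{t_0};\omega_{t_0})=\sum_{x\in B}I_x(g_s;\omega_s).$$

*Proof.* The family defines a complex $\mathcal C$ of vector bundles on $\tilde Y\times P$. By Grauert's theorem, the sheaves $\mathcal H^q=R^q(\nu\times\mathrm{id})_*\mathcal C$ are coherent. They are supported on $S=\{(x,t):x\in\Sigma(g_t;\omega_t)\}$.

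Shrink $P$ so that $S$ misses $\partial B\times P$, and restrict to the interior of $B$. The projection $\pi$ to $P$ is then proper on $S$. Its fibres there are compact analytic subsets of a ball, hence finite. So $\pi_*$ is exact on sheaves supported in $S$, and each $\pi_*\mathcal H^q$ is coherent.

The complex $\mathcal Kosz(t-s)\otimes\mathcal C$ resolves $\mathcal C(g_s;\omega_s)$. Tensoring with $\mathcal Kosz(t-s)$ is an iterated mapping cone, so it commutes with derived direct images. Additivity of Euler characteristics gives
$$\sum_{x\in B}I_x(g_s;\omega_s)=\sum_q(-1)^q\,\chi\big(\mathcal Kosz(t-s)\otimes(\pi_*\mathcal H^q)_s\big).$$
Near $t_0$, each $\pi_*\mathcal H^q$ has a finite free resolution, and $\chi(\mathcal Kosz(t-s)\otimes\mathcal O_{P,s})=1$. The right side is therefore an alternating sum of ranks, independent of $s$. ∎

**Lemma 2.** *Suppose $m=r+1\le d+1$. If $x$ is a smooth point of $Y$ and an isolated point of $\Sigma(g;\omega)$, then*
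$$I_x(g;\omega)=\dim_{\mathbb C}\mathcal O_{Y,x}/\big((g)+J(\omega)\big).$$

*Proof.* The map $\nu$ is an isomorphism near $x$. The ring $R=\mathcal O_{Y,x}/J(\omega)$ has dimension at most $r$, since $r$ equations cut it down to a point. So $J(\omega)$ has the largest possible codimension, $d-m+1$.

In this situation the theorem of Eagon and Northcott [EN] says that their complex resolves $R$ and that $R$ is Cohen–Macaulay. (For $m=d+1$ this is trivial.) The system of parameters $g$ is then a regular sequence on $R$. Hence $\mathcal C(g;\omega)_x$ resolves $R/(g)$. ∎

## 3. The identity on the polar curve

Fix a stratum $V=V^\alpha$ of dimension $d$. Put $Y=\overline V$ and drop $\alpha$ from the notation. All statements concern a small neighbourhood of $0$.

**Lemma 3.** *If $G$ and $(G,h)$ have isolated singularities, then $h$ has no critical point on any of the manifolds $V^\beta\cap G^{-1}(0)\setminus\{0\}$. Consequently $\Sigma(G;dG,dh)\subset\{0\}$.*

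*Proof.* Otherwise curve selection gives an arc of such critical points that tends to $0$ within one stratum. Along the arc $h$ is constant, hence zero. This contradicts the hypothesis on $(G,h)$. For the last assertion, Whitney's condition (a) says that every $T_z$ over a point $x\in V^\beta$ contains $T_xV^\beta$. ∎

Call $(G,h,\ell)$ a *polar triple* if:

* **(P1)** $G$, $(G,h)$, $(G,\ell)$ and $(G,h,\ell)$ have isolated singularities;
* **(P2)** the set $\Gamma^*=\Sigma(G;dG,dh,d\ell)\setminus\{0\}$ is a smooth curve in $V$, possibly empty, and its ideal is $(G)+J(dG,dh,d\ell)$.

The closure $\Gamma$ of $\Gamma^*$ is then the polar curve of §1.2.

**Proposition 4.** *For a polar triple,*
$$\lambda(G,h\mid\ell)=\operatorname{ord}_\Gamma h,\qquad\lambda(G,\ell\mid h)=\operatorname{ord}_\Gamma\ell,\tag{5}$$
$$\lambda(G\mid h)-\lambda(G\mid\ell)=\operatorname{ord}_\Gamma h-\operatorname{ord}_\Gamma\ell.\tag{6}$$

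*Proof.* By (P1) and Lemma 3, the four indices are defined, and neither $h$ nor $\ell$ has a zero on $\Gamma^*$. After shrinking the neighbourhood, $dh|_{\Gamma^*}$ and $d\ell|_{\Gamma^*}$ have no zeros either.

For small $v\ne0$, the set $\Sigma(G,h-v;dG,dh,d\ell)=\Gamma\cap\{h=v\}$ consists of $\operatorname{ord}_\Gamma h$ points. By Lemma 2, each has index $\dim\mathcal O_{\Gamma,x}/(h-v)=1$. Lemma 1 gives the first equality in (5), and the second is symmetric.

For (6), consider the pencil
$$\omega_t=(1-t)\,dh+t\,d\ell .$$
On each branch of $\Gamma$, at most one member vanishes identically. Let $P\subset\mathbb C$ be the complement of these finitely many values of $t$. It is connected and contains $0$ and $1$.

Clearly $\Sigma(G;dG,\omega_t)\subset\Gamma^*\cup\{0\}$. Near $x\in\Gamma^*$, take coordinates $(G,h,y_1,\dots,y_e)$ on $V$. By (P2), the ideal of $\Gamma$ is $(G,\partial_{y_1}\ell,\dots,\partial_{y_e}\ell)$. Hence
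$$\omega_t|_\Gamma=(1-t+t\,\partial_h\ell)\,dh|_\Gamma .$$
On the other hand,
$$(G)+J(dG,\omega_t)=(G,\ 1-t+t\,\partial_h\ell,\ t\,\partial_{y_1}\ell,\dots,t\,\partial_{y_e}\ell).$$
So this ideal defines exactly the zero scheme of $\omega_t|_\Gamma$ near $x$. (For $t=0$ both schemes are empty.) By Lemma 2,
$$I_x(G;dG,\omega_t)=\operatorname{ord}_x(\omega_t|_\Gamma)\qquad(x\in\Gamma^*,\ t\in P).\tag{7}$$

Fix $t_0\in P$ and a small ball $B$ in which $\omega_{t_0}|_{\Gamma^*}$ has no zero. For $t$ near $t_0$, let $N(t)$ be the number of zeros of $\omega_t|_{\Gamma^*}$ in $B$, counted with multiplicity. Lemma 1 and (7) give
$$I_0(G;dG,\omega_{t_0})=I_0(G;dG,\omega_t)+N(t).$$
Rouché's theorem on the normalized branches gives
$$\operatorname{ord}_\Gamma\omega_{t_0}=\operatorname{ord}_\Gamma\omega_t+N(t).$$
Thus $I_0(G;dG,\omega_t)-\operatorname{ord}_\Gamma\omega_t$ is locally constant on $P$, and therefore constant. Comparing $t=0$ with $t=1$ yields
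$$\lambda(G\mid h)-\lambda(G\mid\ell)=\operatorname{ord}_\Gamma dh-\operatorname{ord}_\Gamma d\ell .$$
On each branch, differentiation lowers the orders of both $h$ and $\ell$ by one. This proves (6). ∎

## 4. General position

We use Sard's theorem in its parametric form. Let $s_t$ be a holomorphic family of sections of a vector bundle on a manifold, such that $t\mapsto s_t(z)$ is a submersion for every $z$. Then, for almost all $t$, the section $s_t$ is transverse to a given submanifold of the total space.

Put $G_{ip}=(f_1,\dots,f_i,\ell_1,\dots,\ell_p)$ for $0\le i,p\le k$.

**Lemma 5.** *For general choices, $(G_{ip},f_{i+1},\ell_{p+1})$ is a polar triple for all $0\le i,p<k$ and every stratum.*

*Proof.* **(P1).** We show that every $G_{ip}$ has an isolated singularity. Where $f(x)\ne0$, the value $G_{ip}(x)$ depends submersively on the coordinate change and the linear forms. By Sard and Fubini, for general choices $0$ is a regular value of $G_{ip}$ on each $V^\beta\setminus f^{-1}(0)$.

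Likewise, $0$ is a regular value of $(\ell_1,\dots,\ell_p)$ on each manifold $V^\beta\cap f^{-1}(0)\setminus\{0\}$. At its zeros there, $df_1,\dots,df_k,d\ell_1,\dots,d\ell_p$ are independent on $V^\beta$, and hence so is the subfamily $dG_{ip}$.

**(P2).** Write $(G,h,\ell)$ for the triple and put $r=i+p$. The set $Z=\nu^{-1}(Y\setminus V)$ has dimension less than $d$. Apply the first argument above to the strata of $Z$. It shows that $Z'=Z\cap\{G=0,\ h\ne0\}$ is a countable union of manifolds of dimension at most $d-r-1$.

By Lemma 3, $E=\ker(dG,dh)\subset T$ is a vector bundle of rank $d-r-1$ on $\{G=0\}\setminus\nu^{-1}(0)$. The set $\Gamma^*$ is the image of the zero set of the section $d\ell|_E$ of $E^*$. Linear forms generate $E^*$, so Sard's theorem applies as $\ell$ varies. For general $\ell$ we obtain:

* On the $(d-r)$-dimensional manifold $V\cap G^{-1}(0)\setminus\{0\}$, the section vanishes transversally. Its components generate $J(dG,dh,d\ell)$ there, so this ideal defines a smooth curve.
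* On $Z'$, the section has at most countably many zeros.

Also, $\Gamma^*$ misses $\{h=0\}$, by Lemma 3 applied to $(G,h)$ and $(G,h,\ell)$. So the analytic set $\Sigma(G;dG,dh,d\ell)\cap(Y\setminus V)$ is countable. Near $0$ it is therefore contained in $\{0\}$. ∎

## 5. Proof of the formulae

Put
$$a_{ip}=\lambda(G_{ip}\mid f_{i+1}),\qquad b_{ip}=\lambda(G_{ip}\mid\ell_{p+1}),\qquad\kappa_{ip}=\kappa(G_{ip},f_{i+1},\ell_{p+1}).$$
Proposition 4 and Lemma 5 give
$$\kappa_{ip}=a_{ip}-b_{ip}=b_{i+1,p}-a_{i,p+1}.\tag{8}$$
Let $\mu_j=\sum_{i+p=j-1}\kappa_{ip}$. Then $\mu_0=0$. Also $\mu_k=\mu(\alpha;f)$ by (0), because $F_j$ is $G_{j-1,k-j}$ up to order.

**Formulae (1) and (2).** Sum the two expressions in (8) over $i+p=k-1$.

**Formula (3).** Use the first expression in (8) for $\mu_j$ and the second for $\mu_{j-1}$. All terms but two cancel:
$$\mu_j+\mu_{j-1}=a_{j-1,0}-b_{0,j-1}.$$
Multiply by $(-1)^{k-j}$ and sum over $j=1,\dots,k$.

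**Formula (4).** We may assume that $\{0\}$ is a stratum. Splitting it off a larger stratum changes no closure, and the new stratum has a contractible complex link, so it contributes nothing.

Write $M_{ip}=M_{G_{ip}}$; the space $M_{00}$ is contractible. For numbers $u=(u_\alpha)$ indexed by the strata, put
$$\langle u\rangle_i=\sum_\alpha(-1)^{d(\alpha)-i}u_\alpha\,\chi(X,V^\alpha).$$
We claim that, for $0\le i<k$,
$$\chi(M_{i0})-\chi(M_{i1})=\langle b_{i0}\rangle_i,\qquad\chi(M_{i1})-\chi(M_{i+1,0})=\langle\kappa_{i0}\rangle_i .$$

Note that $1-\chi(S^j\mathcal L_\alpha)=(-1)^j\chi(X,V^\alpha)$. The second equality then follows from (T2). For $i\ge1$, the first follows from (T1) and (5), applied to $(G_{i-1,0},f_i,\ell_1)$.

For $i=0$, the first equality is the definition of $\chi(X,\{0\})$. Indeed, $b_{00}=1$ on the stratum $\{0\}$. On any other stratum $\dim\nu^{-1}(0)<\operatorname{rank}T$, so a general $\ell_1$ vanishes on no $T_z$ over $0$, and $b_{00}=0$.

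Adding the two equalities and using (8) gives $\chi(M_{i0})-\chi(M_{i+1,0})=\langle a_{i0}\rangle_i$. Summing over $i$ proves (4). ∎

## 6. Non-negativity and Theorem B

We now prove Theorem B, which contains the non-negativity statement of Theorem A. We may assume $m\le d+1$, since further forms change neither the complex nor the degeneracy set.

Take a Whitney stratification of $\tilde Y$ whose open part is $Y_{\rm reg}$. Let $\Omega$ be the set of small $v$ that are stratified regular values both of $g$ on $Y\cap B$ and of $g\circ\nu$ on $\nu^{-1}(B)$. It is dense by Sard's theorem. It is open by condition (a) and compactness.

Fix $v\in\Omega$. By Sard's theorem there are arbitrarily small constant forms $\eta=(\eta_1,\dots,\eta_m)$ such that, on each stratum of $\tilde M_v$, the section $\omega+\eta$ of $(T^*)^m$ is transverse to every locus of fixed rank. On the boundary, $\omega+\eta$ and $\omega$ are homotopic frames, so they have the same obstruction.

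Let $D\subset\tilde M_v$ be the degeneracy set of $\omega+\eta$. By Lemma 1, $\nu(D)$ is finite and
$$I_0(g;\omega)=\sum_{x\in\nu(D)}I_x(g-v;\omega+\eta).$$

Put $s=m-1-r$. The locus of rank $m-1$ has codimension $d-m+1$, and the loci of smaller rank have larger codimension. Transversality gives $\dim D\le s$ and $\dim(D\setminus Y_{\rm reg})\le s-1$, where a negative bound means that the set is empty. The codimension bound for maximal minors gives $\dim_zD\ge s$ at every $z\in D$.

If $s\ne0$, these bounds force $D=\emptyset$; for $s>0$, use that $D\cap Y_{\rm reg}$ is finite. Then the frame extends, and both numbers are zero.

If $s=0$, then $D$ consists of points of $Y_{\rm reg}$ at which a holomorphic section meets the locus of rank $m-1$ transversally. Each such point contributes $+1$ to the obstruction. At each such point, $g-v$ and the maximal minors generate the maximal ideal, so its index is $1$ by Lemma 2.

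In every case both numbers equal $\#D\ge0$. This completes the proofs of Theorems A and B. ∎

## 7. Counterexamples to the printed third formula

The spaces below are a smooth space and a hypersurface, so the depth hypothesis holds in both examples.

**The sign is wrong.** Take $X=\mathbb C^3$ with one stratum, and $f=(x,\,y^2+z^2)$. The left side of $(*)$ is $\mu(f)=1$. Choose any target coordinates in which the right side is defined. By Lemma 2 and the classical Lê–Greuel formula, the right side is
$$\mu(f_1)-\big(\mu(f_1)+\mu(f)\big)=-1 .$$

**A term is missing.** Let $X\subset\mathbb C^3$ be the cone over a smooth plane cubic, stratified by the vertex and its complement. Let $f=(f_1,f_2)$ be a general linear map. The polar curves are unions of lines and all the functions are linear, so $\mu(\alpha;f)=0$ for both strata.

On the open stratum, $\lambda(\emptyset\mid f_1)=0$. By (5), $\lambda(f_1\mid f_2)=6$, the class of the cubic. At the vertex these two indices are $1$ and $0$. The complex link of the vertex is the cubic with three discs removed, so $\chi(X,\{0\})=4$.

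Thus $(*)$ reads $0=4-6$, and no choice of signs makes it true. The Milnor fibre consists of three points, and (4) correctly reads $1-3=4-6$.
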